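\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\goes}{\rightsquigarrow}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{quest*}{Question}
\title{Gluing Brill--Noether Curves\\ Beyond the Brill--Noether Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brill--Noether curves in $\pp^r$ that meet at general points can be glued into a nodal curve, and one would like to know which component of the space of stable maps contains it. Larson determined this component, under numerical conditions, for two nonspecial curves whose union has Brill--Noether number $\rho \geq 0$.

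We remove the restriction on the sign of $\rho$, and we allow special curves and any number of them. For three or more curves no hypothesis is needed: the union lies in a component that depends only on its degree and genus, and this component has the expected number of moduli.

For two curves the same statement is false in general. We prove it whenever the number of nodes is not too close to the maximum. If neither curve is rigid through the nodes, we obtain the expected number of moduli for all but finitely many degrees and genera in each $\pp^r$.
\end{abstract}

\section{Introduction}

Statements about smooth curves in projective space are often checked on a nodal curve assembled from simpler pieces. Such an argument is useful only if one knows to which family of smooth curves the nodal curve belongs. We study this problem when the pieces have general moduli and the nodes are general points.

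\begin{quest*}
Several curves of general moduli in $\pp^r$ are glued to one another at general points. Which component of the space of stable maps contains their union?
\end{quest*}

Fix $r \geq 3$, and put
\[\rho(d,g) = (r+1)d - rg - r(r+1), \qquad \chi(d,g) = (r+1)d - (r-3)(g-1).\]
Every component of the Kontsevich space $\bar M_g(\pp^r,d)$ has dimension at least $\chi$. When $\rho \geq 0$, exactly one component has as its general member a nondegenerate map from a general curve. Its points are called \emph{Brill--Noether curves} (\emph{BN-curves}). When $\rho<0$ there is no such component. The natural substitute, introduced by Sernesi \cite{sernesi}, is a component with the \emph{expected number of moduli}, meaning that its image in $\bar M_g$ has codimension $\max(0,-\rho)$.

\begin{defi}
Take a connected graph with $k \geq 2$ vertices and $N$ edges, allowing multiple edges but no loops. Choose a general point of $\pp^r$ for each edge. For each vertex $i$, choose a BN-curve $f_i \colon C_i \to \pp^r$, of degree $d_i$ and genus $g_i$, with $n_i$ marked points mapping to the points chosen for the incident edges. The stable map obtained by gluing is a \emph{union of $k$ BN-curves at general points}. It is \emph{generic} if each $f_i$ is general in a component of the family of such curves through the given points. That family has dimension
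\[s_i = \chi(d_i,g_i) - (r-1)n_i \geq 0,\]
which we call the \emph{slack} of $f_i$. We say that $f_i$ is \emph{rigid} if $s_i=0$.
\end{defi}

We write $d,g,\rho,\chi$ for the invariants of the union, and $\rho_i = \rho(d_i,g_i)$. Earlier work divides according to the sign of $\rho$.
\begin{itemize}
\item For $\rho \geq 0$ and $k=2$, Larson \cite[Theorem 1.4]{rbn} proved that a union of two nonspecial curves is a BN-curve if some $s_i \geq 4$, or if $s_i \geq 2$ for some $i$ with $d_i>g_i+r$, or if both curves are linearly normal. He noted that his method would extend to special curves given an interpolation theorem, which Larson and Vogt \cite{lv} have since proved. He also observed that doubling a rigid curve gives counterexamples, conjectured that $\max(s_1,s_2) \geq 1$ suffices \cite[Conjecture 1.3]{rbn}, and proved this for $r=3$ in \cite{rbn2}.

\item For $\rho<0$, components with the expected number of moduli have been constructed by Sernesi \cite{sernesi}, Pareschi \cite{pareschi}, Lopez \cite{lopez}, Ballico \cite{ballico} and others. These are existence theorems, in which one is free to choose a convenient curve to smooth. They do not say where a given union lies. Moreover, such components need not be unique \cite{pareschi}.
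\end{itemize}

Negative values of $\rho$ occur in abundance. Put $S=\sum s_i$ and $P=\sum \rho_i$. Then
\begin{equation}\label{sums}
\chi = S + (r+1)N, \qquad \rho = P - rN + (k-1)r(r+2).
\end{equation}
Eliminating $N$ gives
\begin{equation}\label{delta}
\delta := 3g + \frac{2r+1}{r}\,\rho - r - 5 = S + \frac{r+1}{r}\,P + (k-2)(r+1)(r+2).
\end{equation}
Thus all unions lie in the half-plane $\delta \geq 0$ of the $(d,g)$-plane. Taking $k=2$, $P=0$ and $S$ small, one sees that $-\rho$ can be as large as about $3rg/(2r+1)$.

Our main theorem answers the question completely for three or more curves.

\begin{thm}\label{main}
All unions of three or more BN-curves at general points, of given total degree $d$ and genus $g$, lie in a single component $M(d,g)$ of $\bar M_g(\pp^r,d)$. A generic union lies in no other component.

The component $M(d,g)$ is generically smooth of dimension $\chi$, its general member has smooth domain, and it has the expected number of moduli. If $\rho \geq 0$, it is the component of BN-curves.
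\end{thm}

In particular, the component does not depend on the number of curves, on the graph, on the degrees and genera of the curves, or on which curves through the given points are chosen. For two curves we prove the following.

\begin{thm}\label{two}
The conclusions of Theorem~\ref{main} hold, with the same component $M(d,g)$, for a union of two BN-curves at general points that satisfies any one of these conditions:
\begin{enumerate}
\item[(a)] $\rho \geq 0$ and $\max(s_1,s_2) \geq 1$;
\item[(b)] $s_1+s_2 \geq 8r-4$;
\item[(c)] $\min(s_1,s_2) \geq 1$ and $\delta \geq 10r+6$.
\end{enumerate}
\end{thm}

Part (a) is Conjecture~1.3 of \cite{rbn}. Our main concern is with (b) and (c), which allow $\rho<0$. Condition (b) holds as soon as curves of both given degrees and genera can be passed through five more general points. Condition (c) covers all nonrigid curves outside a strip of bounded width along the edge of the half-plane $\delta \geq 0$. Some such strip has to be excluded:

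\begin{ex}
In $\pp^3$, glue two general canonical curves of genus $4$ through $9$ general points. Then $s_1=s_2=6$ and $(d,g)=(12,16)$. The union lies on the unique quadric through the nodes. Near it, maps to quadrics form a family of dimension at least $9+(2d+g-1)=48=\chi$. Since the union is unobstructed (Lemma~\ref{glue}), its whole component consists of maps to quadrics. Two sextics of genus $3$ glued at $11$ general points also have $(d,g)=(12,16)$, but lie on no quadric. The two unions therefore lie in different components.
\end{ex}

Inside the strip we can still count moduli.

\begin{thm}\label{moduli}
For each $r$, the following holds for all but finitely many $(d,g)$. If a generic union of two BN-curves at general points has $\min(s_1,s_2) \geq 1$ or $\max(s_1,s_2) \geq 4$, then the unique component containing it has the expected number of moduli.
\end{thm}

One might hope for this conclusion whenever the two curves are distinct. We do not prove that. The cases our theorems leave open all have $\{s_1,s_2\}=\{0,j\}$ with $j \leq 3$, or belong to a finite list for each $r$.

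\medskip

The proofs follow Larson's method of broken arcs \cite{rbn}: specialize a union to a smooth point of the space of stable maps, cut it into pieces in a new way, and deform the new pieces. When $\rho<0$ there is no Brill--Noether component at which such an arc could end. Instead we connect all the unions to a normal form determined by $(d,g)$, and show that the unions in normal form make up an irreducible family (Lemma~\ref{irred}). When $k \geq 3$, the slack needed for this is created by bringing three curves together at a point. Theorem~\ref{moduli} requires a different idea, since there may be too little slack to break either curve. We show that a union with too few moduli would force the Jacobians of its two components to be isogenous.

\paragraph{Note 1:} We work over $\cc$, and write $T$ for the tangent bundle of $\pp^r$.

\paragraph{Note 2:} Every union at general points is a specialization of generic ones, so it is enough to treat generic unions.

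\section{Interpolation and the Restricted Tangent Bundle}

A \emph{type} is a pair $t=(d,g)$ with $g \geq 0$ and $\rho(t) \geq 0$. It is \emph{$n$-admissible} if BN-curves of degree $d$ and genus $g$ pass through $n$ general points. Its slack for $n$ points is
\begin{equation}\label{slack}
s(t,n) = \chi(t)-(r-1)n = \rho(t)+3g-(r-1)(n-r-3).
\end{equation}
The pair $t-(1,0)$ is a type if $\rho(t)>r$. The pair $t-(1,1)$ is a type if $\rho(t) \geq 1$ and $g \geq 1$. The pair $t-(r,r+1)$ is a type if $g>r$. Since $\rho(t) \equiv g \pmod{r+1}$, at least one of these three is a type unless $t=(r,0)$.

Let $C$ be a general BN-curve of type $t$, and $\Gamma$ a general set of $n$ points on it. By generic smoothness, $h^1(N_C(-\Gamma))$ is the codimension in $(\pp^r)^n$ of the set of $n$-tuples lying on such curves.

\begin{thm}[Larson--Vogt {\cite[Theorems 1.2 and 1.4]{lv}}]\label{lv}
We have $h^1(N_C(-\Gamma))=\max(0,-s(t,n))$ unless $(d,g,r)$ is one of
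\[(5,2,3),\quad (6,4,3),\quad (7,2,5),\quad (10,6,5),\quad (6,2,4).\]
Outside the first four cases, $t$ is $n$-admissible if and only if $s(t,n) \geq 0$.
\end{thm}

All five exceptions have $\rho \in \{0,2\}$. In the first four, the maximal numbers of general points are $9$, $9$, $9$ and $11$ \cite{aly,stevens,vogt}. So the complete list of cases in which $s(t,n) \geq 0$ but $t$ is not $n$-admissible is:
\begin{equation}\label{list}
\begin{array}{c|cccc|cc}
r & 3&3&3&3&5&5\\ \hline
t & (5,2)&(6,4)&(6,4)&(6,4)&(7,2)&(10,6)\\
n & 10&10&11&12&10&12\\
s(t,n) & 0&4&2&0&0&2
\end{array}
\end{equation}

We next show that $r+1$ of the points can be moved into a hyperplane at no cost.

\begin{lm}\label{hyp}
Let $t=(d,g)$ be $n$-admissible, with $d>r$ and $n \geq r+3$. A general BN-curve $C$ of type $t$ contains a set $\Gamma$ of $n$ points with $H^1(N_C(-\Gamma))=0$, of which $r+1$ lie in a hyperplane transverse to $C$ and are in linear general position in it.
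\end{lm}
\begin{proof}
Let $D$ be a general set of $n-1$ points of $C$, and $E=N_C(-D)$. Then $H^1(E)=0$, and $H^1(E(-q))=0$ exactly when $E$ is generated by global sections at $q$. This holds for general $q$. Taking the wedge product of $r-1$ general sections, we see that it fails at no more than $\deg E$ points. Since $n-1 \geq r+2$ and $rg \leq (r+1)(d-r)$,
\[\deg E \leq (r+1)(d-r)+2g \leq \frac{(r+1)(r+2)}{r}(d-r) < \binom{n-1}{r}(d-r).\]

Each subset $I \subset D$ of size $r$ spans a general hyperplane $H_I$. It meets $C$ transversely, in $I$ and $d-r$ points outside $D$, and these $d$ points are in linear general position in $H_I$. Suppose that a point $q \in C \smallsetminus D$ lay on both $H_I$ and $H_J$, and take $p \in J \smallsetminus I$. Then $H_J$ would be spanned by $q$ and $J \smallsetminus p$, so $D \smallsetminus p$ would determine $p$ up to finitely many choices. This is impossible. We thus obtain $\binom{n-1}{r}(d-r)$ distinct points $q$, and $\Gamma=D+q$ works for one of them.
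\end{proof}

If $f$ is a nondegenerate stable map with $H^1(f^*T)=0$, then $f$ deforms along with any deformation of its domain, so it is a BN-curve. We will also use the following theorem.

\begin{thm}[Larson {\cite[Theorem 1.2]{tan}}]\label{tan}
For a general BN-curve $f$ we have $H^1(f^*T)=0$. For a general effective divisor $\Gamma$ of any degree, either $H^0(f^*T(-\Gamma))=0$ or $H^1(f^*T(-\Gamma))=0$.
\end{thm}

The next lemma, and the first half of the one after it, are as in \cite[Section 2]{rbn}.

\begin{lm}\label{few}
Let $f$ be a nondegenerate map obtained by joining $f_1$ and $f_2$ at a set $\Delta$ of at most $r+2$ points in linear general position, each junction being a node or a contracted rational bridge. If $H^1(f_1^*T)=H^1(f_2^*T)=0$, then $f$ is a BN-curve.
\end{lm}
\begin{proof}
Vector fields on $\pp^r$ surject onto $T|_\Delta$, so $H^1(f_1^*T(-\Delta))=0$. The quotient of $f^*T$ by $f_1^*T(-\Delta)$ has the same $H^1$ as $f_2^*T$. Hence $H^1(f^*T)=0$.
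\end{proof}

\begin{lm}\label{base}
Let $f$ be a generic union of two BN-curves at a set $\Gamma$ of $n$ general points.
\begin{enumerate}
\item If $\rho_2 \geq r(n-r-2)$, then $f$ is a BN-curve.
\item If $\rho<0$ and $\rho_1=0$, then the component containing $f$ has the expected number of moduli.
\end{enumerate}
\end{lm}
\begin{proof}
Use Theorem~\ref{tan} and the sequence
\[0 \to f_2^*T(-\Gamma) \to f^*T \to f_1^*T \to 0,\]
whose first term has Euler characteristic $\rho_2-r(n-r-2)$. In the first case $H^1(f^*T)=0$. In the second case $H^0(f_2^*T(-\Gamma))=0$, so $h^0(f^*T) \leq h^0(f_1^*T)=r(r+2)=\dim \mathrm{PGL}_{r+1}$. The general fiber of the component over $\bar M_g$ then has dimension $r(r+2)$. The component has dimension $\chi$ by Lemma~\ref{glue} below, so its image has dimension $\chi-r(r+2)=3g-3+\rho$.
\end{proof}

\section{Gluing and Deformation Theory}

Call an $n$-pointed stable map \emph{unobstructed} if the stack $\bar M_{g,n}(\pp^r,d)$ is smooth of dimension $\chi+n$ there. Call it \emph{free} if, in addition, the evaluation map $\ev$ to $(\pp^r)^n$ is smooth there. A smooth embedded curve $C$ with marked points $\Gamma$ is free exactly when $H^1(N_C(-\Gamma))=0$. A \emph{bubble} is a constant map from a three-pointed rational curve. It is unobstructed, and evaluation at any one of its points is smooth.

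\begin{lm}\label{glue}
Let $f$ be obtained from unobstructed pointed stable maps (the \emph{pieces}) by gluing $N$ pairs of marked points, each pair lying on two different pieces. Suppose $n$ marked points remain. Let $Z$ be the \emph{gluing locus}, defined in the product of the moduli spaces of the pieces by requiring the two points of each pair to have the same image.
\begin{enumerate}
\item If $Z$ is smooth of codimension $rN$ at $f$, then $f$ is unobstructed and the $N$ nodes can be smoothed. If moreover $\ev \colon Z \to (\pp^r)^n$ is smooth at $f$, then $f$ is free.
\item The first hypothesis holds if every pair has a point on a free piece. The second then holds if, for each piece that is not free, evaluation at its unglued marked points is smooth.
\end{enumerate}
\end{lm}
\begin{proof}
In (1) we have $\dim Z=\chi+n-N$. Locally, $Z$ is cut out in $\bar M_{g,n}(\pp^r,d)$ by the smoothing parameters of the $N$ nodes. So the tangent space to $\bar M_{g,n}(\pp^r,d)$ at $f$ has dimension at most $\chi+n$, which is a lower bound for the local dimension. Hence $f$ is unobstructed, and the smoothing parameters are part of a system of coordinates. The statement about $\ev$ follows.

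In (2), $Z$ is smooth of the expected relative dimension over a product of the following factors: the moduli spaces of the pieces that are not free, and one copy of $\pp^r$ for each node or unglued point lying only on free pieces.
\end{proof}

Let $M$ be a component of a space of unpointed stable maps whose general member is unobstructed with smooth domain. Its preimage $M^{(n)}$ in the space of $n$-pointed maps is irreducible, because universal curves are flat.

\begin{defi}
A \emph{pattern} $\tau$ is a connected graph without loops in which each vertex $i$, of valence $n_i$, is labeled by such a component $M_i$ with $\ev \colon M_i^{(n_i)} \to (\pp^r)^{n_i}$ dominant. Let $N$ be the number of edges, and let $Z(\tau) \subset \prod M_i^{(n_i)}$ be the gluing locus. A component of $Z(\tau)$ is \emph{dominant} if it dominates $(\pp^r)^N$.
\end{defi}

Except at one point in Section~\ref{sec:many}, the labels will be components of BN-curves, and we name them by their types. Generic unions are then the general points of dominant components. There may be several dominant components, and we must treat all of them. The following extension of \cite[Lemma 3.5]{rbn} lets us specialize inside any one.

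\begin{lm}\label{spec}
Let $W \subset M_1^{(n_1)}$ be irreducible and locally closed. Suppose that, for each $j \neq 1$, evaluation at the points to be glued to the $j$th piece is dominant on $W$. Then every dominant component $Z$ of $Z(\tau)$ contains a point with $f_1$ general in $W$, and with $f_j$ general in $M_j^{(n_j)}$ for each $j \neq 1$.
\end{lm}
\begin{proof}
The map $Z \to M_1^{(n_1)} \times (\pp^r)^{N-n_1}$ is dominant, by generic flatness of the other evaluation maps. It is also proper, hence surjective. Let $w$ be a general point of $W \times (\pp^r)^{N-n_1}$. For each $j \neq 1$, it prescribes a general point of $(\pp^r)^{n_j}$. The fiber of $Z(\tau)$ over $w$ is therefore a product of general fibers of evaluation maps. By semicontinuity of fiber dimension, the fiber of $Z$ over $w$ contains a component of this product. Take a general point of that component.
\end{proof}

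In particular, at a general point of a dominant component all pieces are general, and hence free. By Lemma~\ref{glue}, the glued map lies in a unique component of $\bar M_g(\pp^r,d)$, whose general member is unobstructed with smooth domain. Let $\mm(\tau)$ be the nonempty set of components arising in this way. We write
\[\tau \goes \tau' \quad \text{if} \quad \mm(\tau) \subseteq \mm(\tau').\]

\begin{lm}\label{recog}
Let $f \in Z(\tau)$ have one unobstructed piece and all other pieces free. Then $f$ is unobstructed and lies on a dominant component.
\end{lm}
\begin{proof}
The first claim is Lemma~\ref{glue}. If $f_j$ is free for $j \neq 1$, then $Z(\tau)$ is smooth at $f$ over $M_1^{(n_1)} \times (\pp^r)^{N-n_1}$, which is irreducible and dominates $(\pp^r)^N$.
\end{proof}

So to prove $\tau \goes \tau'$, it suffices to find, on each dominant component of $Z(\tau)$, a map which can be cut up according to $\tau'$ into pieces as in Lemma~\ref{recog}.

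To show that $\mm(\tau)$ has only one element, we use the next lemma.

\begin{lm}\label{irred}
Let $n \geq r+2$, and let $W \subset M^{(n)}$ be an irreducible family of unobstructed maps which dominates $(\pp^r)^n$. Suppose that each member has a component that is a line carrying the marked points $p_1$ and $p_2$, and that $W$ is preserved by small motions of $p_1$ and $p_2$ along this line. Then the general fiber of $\ev \colon M^{(n)} \to (\pp^r)^n$ is irreducible.

Consequently, a pattern with two vertices and $n$ edges, having $M$ as a label, has exactly one dominant component.
\end{lm}
\begin{proof}
Put $X=(\pp^r)^n$. Let $Y$ be the normalization of $X$ in the algebraic closure of $\cc(X)$ in $\cc(M^{(n)})$. We must show that $Y=X$. On the normal locus of $M^{(n)}$, which contains $W$, the evaluation map factors through $Y$. So $W$ dominates $Y$.

Let $Q=\mathbb{G}(1,r) \times (\pp^r)^{n-2}$, and map $X \dashrightarrow Q$ by replacing the first two points by their span. Then $\cc(X)=\cc(Q)(u,v)$, where $u,v$ are the positions of the two points on the line. Likewise $\cc(W)=\cc(W_0)(u,v)$, where $W_0$ is obtained by forgetting $p_1,p_2$ and remembering the line. Hence $\cc(Y) \subseteq K(u,v)$, where $K$ is the algebraic closure of $\cc(Q)$ in $\cc(W_0)$. It follows that every component of the branch divisor of $Y \to X$ is pulled back from $Q$, and so is invariant under sliding $p_1$ towards $p_2$.

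The branch divisor is also invariant under permutations of the points. Each of its components is therefore invariant under sliding any $p_i$ towards any $p_j$. At a general point of a divisor in $X$, the $n$ points are distinct and span $\pp^r$, so these motions span the tangent space of $X$. Thus the branch divisor is empty. By purity of the branch locus, and since $X$ is simply connected, $Y=X$.

For the last assertion, every dominant component dominates the space of pointed maps at the other vertex, and the general fiber over that space is irreducible.
\end{proof}

\section{Broken Arcs for Two Curves}

Write $(t_1,t_2;n)$ for the pattern with two vertices of types $t_1,t_2$ and $n$ edges. Throughout this section $n \geq r+3$. Each move in the following table detaches from the first curve a rational curve of degree $e$, which meets the rest of that curve in $a$ points and the second curve in $b$ points. The rational curve is then attached to the second curve.
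\[
\begin{array}{c|c|c|c|c|c|c}
 & (e,a,b) & t_1-t_1' & t_2'-t_2 & n' & s_1-s_1' & \rho_1-\rho_1'\\ \hline
\mathrm{A} & (1,1,1) & (1,0) & (1,0) & n & r+1 & r+1\\
\mathrm{B} & (1,2,2) & (1,1) & (1,1) & n & 4 & 1\\
\mathrm{C} & (r,r+2,r+2) & (r,r+1) & (r,r+1) & n & 3r+3 & 0\\
\mathrm{D} & (1,1,2) & (1,0) & (1,1) & n-1 & 2 & r+1\\
\mathrm{E} & (r,r+1,r+2) & (r,r) & (r,r+1) & n-1 & 3r+1 & r\\
\mathrm{F} & (r-1,r+1,r) & (r-1,r) & (r-1,r-1) & n+1 & 4r-2 & -1
\end{array}
\]
Moves B and D are taken from \cite{rbn}, and the degenerations behind the others appear in \cite{sernesi,rbn,lv}. We say that a move \emph{applies to $t_1$} if $t_1'$ is an $n'$-admissible type. Exchanging the indices, moves may also be applied to $t_2$. By \eqref{sums}, lowering $n$ by one raises $S$ by $r+1$ and lowers $P$ by $r$.

\begin{lm}\label{moves}
If one of these moves applies, then $(t_1,t_2;n) \goes (t_1',t_2';n')$. If move B applies, then $\mm(t_1,t_2;n)$ has exactly one element.
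\end{lm}
\begin{proof}
The slack of the second type increases by at least $4$, and by more than $4$ unless $\rho(t_2') \geq 1$. So $t_2'$ is $n'$-admissible by \eqref{list}.

Let $C'$ be a general BN-curve of type $t_1'$ with $n'$ general marked points. For move F, choose the points as in Lemma~\ref{hyp} instead. In either case $C'$ is free. Let $R$ be a rational normal curve of degree $e$ through $a$ of these points (for move F, through the $r+1$ points in the hyperplane). Mark $b$ further general points on $R$. Evaluation at these $b$ points is smooth, because their $\mathrm{PGL}_{r+1}$-orbit is open.

By Lemma~\ref{glue}, the $n$-pointed map $C' \cup R$ is free, and a neighborhood $W$ of it in its gluing locus dominates $(\pp^r)^n$. It is a BN-curve of type $t_1$. For moves A--E this is Lemma~\ref{few}. For move F it is the following case of \cite[Theorem 1.9]{rbn}: if a BN-curve meets a hyperplane transversely at $r+1$ points in linear general position, and a rational normal curve of the hyperplane is attached at these points, then the union is a BN-curve provided its Brill--Noether number is nonnegative.

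By Lemma~\ref{spec}, each dominant component contains a map $(C' \cup R) \cup C_2$ with $C' \cup R$ general in $W$ and $C_2$ general. Cut it up as $C' \cup (R \cup C_2)$. The piece $C'$ is free. The piece $R \cup C_2$ is unobstructed by Lemma~\ref{glue}, and is a BN-curve of type $t_2'$ by Lemma~\ref{few}. Now apply Lemma~\ref{recog}. For move B, the family $W$ also satisfies the hypotheses of Lemma~\ref{irred}.
\end{proof}

Our last move lowers $n$ and increases both slacks.

\begin{lm}[Move G]\label{absorb}
Let $(t_1,t_2;n)$ be a pattern with $\rho_1>r$. Suppose that the $(n-1)$-tuples lying on BN-curves of type $t_1-(1,0)$ have codimension at most $1$ in $(\pp^r)^{n-1}$. Then
\[(t_1,t_2;n) \goes (t_1+(0,1),\,t_2;\,n-1),\]
and the new slacks are $s_1+2$ and $s_2+r-1$. The hypothesis on codimension holds if $s_1 \geq 1$ and $t_1-(1,0)$ is not one of the five exceptions in Theorem~\ref{lv}.
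\end{lm}
\begin{proof}
The last sentence follows from $s(t_1-(1,0),n-1)=s_1-2$.

Let $C'$ be a general BN-curve of type $t_1-(1,0)$, marked at a general set $D$ of $n-1$ points. The image $U \subseteq \bigoplus_{p \in D} T_p$ of the differential of $\ev$ has codimension at most $1$. As $D$ spans $\pp^r$, the vectors sliding one point of $D$ towards another span $\bigoplus T_p$. So we can choose distinct $x,y \in D$ such that $U$ and the vector sliding $x$ towards $y$ together span $\bigoplus T_p$.

Let $L$ be the line through $x$ and $y$. Form $f_1=C' \cup L$ by gluing at $x$ only. Mark the points $D \smallsetminus x$ on $C'$, the point $y' \in L$ with the same image as $y$, and one more point $q \in L$. Deformations of $L$ move $y'$ and $q$ arbitrarily, and those that fix them slide $x$ along $L$. By the choice of $x$ and $y$, the gluing locus is therefore smooth of the expected dimension at $f_1$, and smooth over $(\pp^r)^n$. Let $W$ be a neighborhood of $f_1$ in it. The members of $W$ are free BN-curves of type $t_1$, by Lemmas~\ref{glue} and~\ref{few}. By Lemma~\ref{irred}, the pattern $(t_1,t_2;n)$ has only one dominant component.

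The locus $W' \subset W$ where $y$ and $y'$ have the same image is smooth over the corresponding diagonal $(\pp^r)^{n-1}$. Deform $f_1$ in $W'$ so that these $n-1$ points are general, and let $C_2$ be a general BN-curve of type $t_2$ through them. Let $f$ be the union of $C' \cup L$ and $C_2$, in which $y$, $y'$ and the corresponding point of $C_2$ are attached to a bubble $\beta$.

First cut $f$ into $C' \cup L$ and $\beta \cup C_2$. The former is free, and the latter is an unobstructed $n$-pointed BN-curve of type $t_2$. By Lemma~\ref{recog}, $f$ lies on the unique dominant component for $(t_1,t_2;n)$.

Now cut $f$ into $C' \cup L \cup \beta$ and $C_2$. The gluing locus of the first piece is $W'$, so this piece is free by Lemma~\ref{glue}. It is a BN-curve of type $t_1+(0,1)$ by Lemma~\ref{few}. The piece $C_2$ is free as well, so Lemma~\ref{recog} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{two}}

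For $\rho \geq 0$ we define $M(d,g)$ to be the component of BN-curves.

\begin{proof}[Proof of Theorem~\ref{two} under condition (a)]
We induct on $m=n-r-2$. The inequality $\rho \geq 0$ reads $\rho_1+\rho_2 \geq rm$. If $m \leq 0$, Lemma~\ref{base} applies. If $m=1$, then every type is $n$-admissible, by \eqref{slack} and \eqref{list}. So moves A, B and C lead to $t_1=(r,0)$. Then $\rho_2 \geq r$, and Lemma~\ref{base} applies again.

Let $m \geq 2$. It suffices to lower $n$, since afterwards $S \geq r+1$. Choose the indices so that $s_1 \geq 1$, and so that $\rho_1 \geq \rho_2$ if also $s_2 \geq 1$. By \eqref{slack},
\begin{equation}\label{s2}
\rho_2 \geq rm-\rho_1 \quad \text{and} \quad s_2 \geq \rho_2-(r-1)(m-1) \geq m+r-1-\rho_1.
\end{equation}

If $\rho_1 \leq r$, then $s_2 \geq 1$, so $\rho_2 \leq \rho_1$. This forces $m=2$ and $\rho_1=\rho_2=r$. Then $g_1 \geq r$, and move E applies because every type is $(r+3)$-admissible.

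If $\rho_1>r$, then move G applies, except possibly when $t_1-(1,0)$ is one of the five exceptions and $n-1 \geq 10$. In that case $r \leq 5$, $m \geq 9-r$ and $\rho_1 \leq r+3$. So \eqref{s2} gives $\rho_2 \geq 12>\rho_1$, whence $s_2=0$. By \eqref{s2} again, $m=4$, $r=5$ and $\rho_1=8$. That is, $n=11$ and $t_1-(1,0)=(7,2)$.

Move G applies here too. To see this, we use Goppa's description of the Gale transform (see \cite{ep}). Ten general points $D$ on a smooth quadric in $\pp^3$ have $14$ moduli, and lie on a smooth curve $C$ of bidegree $(2,3)$. The line bundle $K_C(D)(-1)$ embeds $C$ in $\pp^5$ as a BN-curve of type $(7,2)$. By the residue theorem, the restrictions to $D$ of $H^0(\oo_C(1))$ and $H^0(K_C(D)(-1))$, of dimensions $4$ and $6$, are each other's annihilators. So the configuration in $\pp^5$ determines the one in $\pp^3$ up to projective equivalence. The resulting ten-tuples in $\pp^5$ therefore form a family of dimension at least $14+35=49$, as required.
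\end{proof}

For $\rho<0$, the component $M(d,g)$ is defined by the following proposition.

\begin{prop}\label{normal}
Suppose that $\rho<0$ and $\delta \geq 8r-4$. Then all two-vertex patterns $\tau$ of degree $d$ and genus $g$ with $S \geq 7r-5$ have the same set $\mm(\tau)$. This set consists of one component $M(d,g)$, which has the expected number of moduli.
\end{prop}

Since $\rho<0$, every two-vertex pattern has $n \geq r+3$. If $P=0$, then $S=\delta$, so we may assume $s_1 \geq 4r-2$. Then $g_1>r$, and $t_1-(r-1,r)$ is a type with Brill--Noether number $1$ and nonnegative slack for $n+1$ points. So move F applies, and produces a pattern with $P=r$ and $S \geq 7r-5$.

It is thus enough to consider the set $\mathcal{T}$ of patterns of degree $d$ and genus $g$ with
\[P \geq 1 \quad \text{and} \quad S \geq 7r-5.\]
This set is preserved by moves B, C and D. We will show that each of its members leads either to a member with smaller $n$, or to a \emph{normal form} $\tau_0$ determined by $(d,g)$. We will also show that $\mm(\tau_0)$ consists of one component, with the expected number of moduli. The proposition then follows by induction on $n$.

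\begin{proof}[Proof unless $r=3$, $10 \leq n \leq 12$ and $d \leq 16$]
The types with Brill--Noether number $0$ are $(r,0)+j(r,r+1)$ for $j \geq 0$. Let $\kappa_n$ be the first of them that is $n$-admissible. All later ones are $n$-admissible too, by \eqref{list}. We claim:
\begin{enumerate}
\item[(i)] If $\rho_1 \geq 1$ and neither B nor D applies to $t_1$, then C or D applies to $t_2$.
\item[(ii)] If $t_1=\kappa_n$, then D applies to $t_2$ when $\rho_2>r$, and B applies to $t_2$ when $1 \leq \rho_2 \leq r$.
\end{enumerate}

Suppose first that $r=3$ and $10 \leq n \leq 12$, so that $d \geq 17$. Every type of degree at least $7$ is $14$-admissible. In (i) we must therefore have $d_1 \leq 7$ and $d_2 \geq 10$. In (ii) we have $\kappa_n=(9,8)$ and $d_2 \geq 8$. Both claims follow.

Otherwise, put $\epsilon=3$ if $r=5$, and $\epsilon=0$ if $r \neq 5$. By \eqref{list}, a type with $s(t,n) \geq \epsilon$ is $n$-admissible, and D applies to $t_i$ whenever $\rho_i>r$ and $s_i \geq 5$. In (i) we have $s_1 \leq 3+\epsilon$: use the failure of B if $g_1 \geq 1$, and the failure of D if $g_1=0$. Hence
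\[s_2 \geq 7r-8-\epsilon \geq \max(4r+1,\ 3r+3+\epsilon).\]
If $\rho_2>r$, then D applies. If not, \eqref{slack} gives $g_2>r$, and C applies. In (ii), minimality of $\kappa_n$ gives $s_1 \leq 3r+2+\epsilon$. Hence $s_2 \geq 4r-7-\epsilon \geq 5+\epsilon$, which suffices. This proves the claims.

Now start from the given pattern. If D ever applies, we have lowered $n$, so assume it never does. While $\rho_1 \geq 1$, we can lower $\rho_1$ by one. Indeed, either B applies to $t_1$, or by (i) we can first apply C to $t_2$; after that $s_1 \geq 3r+3$ and $g_1 \geq 1$, so B applies to $t_1$. Once $\rho_1=0$, apply C to $t_1$ until $t_1=\kappa_n$. By (ii), we then have $1 \leq P=\rho_2 \leq r$.

Since $\rho=P-r(n-r-2)$, these inequalities determine $n$. So the pattern $\tau_0=(\kappa_n,t_2;n)$ is determined by $(d,g)$. By (ii) and Lemma~\ref{moves}, the set $\mm(\tau_0)$ has one element. This component has the expected number of moduli by Lemma~\ref{base}.
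\end{proof}

\begin{proof}[Proof when $r=3$, $10 \leq n \leq 12$ and $d \leq 16$]
Here $S=4(d-n) \geq 16$ and $S+\frac43P \geq 20$. In particular $d \geq 14$. Also $d_i \geq 5$, because $n \geq 10$.

If $d_1=d_2=7$, then $n=10$ and $P \geq 3$. As $\rho_i \equiv 1 \pmod 3$, some $\rho_i \geq 4$, and D lowers $n$. Move D also lowers $n$ if $d_i \geq 8$ and $\rho_i \geq 4$ for some $i$. We assume that neither happens for the patterns with $n$ edges met below. Taking $d_1 \geq d_2$, we then have
\[t_1 \in \{(8,6),\ (9,7),\ (9,8),\ (10,9),\ (11,10)\},\]
and repeated use of B leads to $t_1=(7,5)$ or $t_1=(9,8)$.

Suppose $t_1=(9,8)$, so that $\rho_2=P \geq 1$. If $\rho_2=1$, then $t_2=(7,5)$. If $\rho_2 \geq 2$, apply F to the first type, D to the second, and B to the first:
\begin{align*}
((9,8),t_2;n) &\goes ((7,5),t_2+(2,2);n+1)\\
&\goes ((8,6),t_2+(1,2);n) \goes ((7,5),t_2+(2,3);n).
\end{align*}
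The type $t_2+(1,2)$ is $n$-admissible by \eqref{list}, since $t_2 \neq (5,2)$.

We may thus assume that $t_1=(7,5)$ and $t_2 \in \{(8,6),(9,7),(9,8)\}$. If $t_2=(9,8)$, then $P=1$, so $n \leq 11$, and applying F to $t_2$ gives $((9,7),(7,5);n+1)$. If $t_2=(9,7)$ and $n=10$, applying E to $t_2$ gives a member of $\mathcal{T}$ with $n=9$. There remain four patterns:
\[((7,5),(8,6);n) \ \text{ with } n=10,11, \qquad ((7,5),(9,7);n) \ \text{ with } n=11,12.\]
They have $(d,g)=(15,20),(15,21),(16,22),(16,23)$. For these four pairs, every member of $\mathcal{T}$ has $10 \leq n \leq 12$. So the previous case does not arise for them, and we take these patterns as their normal forms.

Move B applies to $t_2$ in each, so $\mm(\tau_0)$ has one element. Finally, the patterns $((9,8),(6,3);n)$ and $((9,8),(7,5);n)$ with $n=10,11$ belong to $\mathcal{T}$ for these same four pairs. They therefore lead to the normal forms, and Lemma~\ref{base} applied to them gives the expected number of moduli.
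\end{proof}

\begin{proof}[Proof of Theorem~\ref{two} under conditions (b) and (c)]
By (a) we may assume $\rho<0$. Since $\delta \geq S$, case (b) follows from Proposition~\ref{normal}.

In case (c), suppose $S \leq 8r-5$. Then \eqref{delta} gives $P \geq r(2r+11)/(r+1)>2r+6$, so we may assume $\rho_1 \geq r+4$. The type $t_1-(1,0)$ has Brill--Noether number at least $3$, so it is not exceptional, and move G applies. This move preserves (c) and increases $S$. Repeating it, we reach case (b).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:many}

We lower the number of vertices one at a time. Let $\tau$ be a pattern of BN-curves with $k \geq 3$ vertices and $N$ edges, of which $n_{ij}$ join $i$ to $j$.

\begin{lm}\label{merge}
Let $0 \leq u \leq \min(n_{12},n_{23})$, and suppose that $c=n_{13}+u$ satisfies $1 \leq c \leq r+2$. Then $\tau \goes \tau'$, where $\tau'$ has $N-c$ edges, and vertices $1$ and $3$ are replaced by a single vertex of type $t_1+t_3+(0,c-1)$.
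\end{lm}
\begin{proof}
Let $W$ consist of general curves $C_2$ of type $t_2$ with $n_2-u$ general marked points, at $u$ of which a bubble is attached. Each bubble carries one point to be glued to $C_1$ and one to be glued to $C_3$. The points to be glued to any single $C_j$ are general. So by Lemma~\ref{spec}, every dominant component contains a map whose second piece is general in $W$ and whose other pieces are general.

Cut up this map so that $C_1$, $C_3$ and the bubbles form one piece. That piece is free by Lemma~\ref{glue}, and is a BN-curve by Lemma~\ref{few}. The remaining pieces are free, so Lemma~\ref{recog} applies.
\end{proof}

\begin{lm}\label{complete}
If $n_{ij} \geq r+3$ for all $i \neq j$, then $\tau \goes \tau'$ for a pattern $\tau'$ of BN-curves with $k-1$ vertices and at most $N-r-1$ edges.
\end{lm}
\begin{proof}
Put $n=n_{12}$. Let $q \geq 2r+6$ be the number of edges joining $\{1,2\}$ to the other vertices. The slacks $\sigma_1,\sigma_2$ of the pattern $(t_1,t_2;n)$ satisfy $\sigma_1+\sigma_2 \geq (r-1)q$. We first show that $(t_1,t_2;n) \goes (t_1',t_2';n')$, where $n' \in \{n,n+1\}$ and
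\begin{equation}\label{small}
s(t_1',n')+(r+1)(n'-n) \leq (r-1)(r+2).
\end{equation}
Apply A, B and C to the first type until none of them applies, and call the result $t$. If $t=(r,0)$, its slack is $0$. Otherwise, one of these moves would produce a type that is not $n$-admissible. If that type has negative slack, then $s(t,n) \leq 3r+2$; for $r=3$ slacks are even, so $s(t,n) \leq 10$. If it appears in \eqref{list}, then either $r=5$ and $s(t,n) \leq 20$, or $r=3$ and $s(t,n) \leq 8$, or $r=3$, $t=(9,8)$ and $10 \leq n \leq 12$. (The type $(8,6)$ does not occur, as B applies to it.) In all but the last case, \eqref{small} holds with $t_1'=t$ and $n'=n$. In the last case, move F gives $t_1'=(7,5)$ and $n'=n+1$, with $s(t_1',n') \leq 6$. So \eqref{small} holds there too.

By \eqref{sums} and \eqref{small}, we have $s(t_2',\,n'+q-r-2) \geq 0$. As $n'+q-r-2 \geq 13$, the type $t_2'$ is $(n'+q-r-2)$-admissible.

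Now take a generic union with pattern $\tau$. Its subcurve $C_1 \cup C_2$, with $q$ marked points, is free, and its underlying map lies in some $M \in \mm(t_1,t_2;n)$. By Lemma~\ref{recog}, the union lies on a dominant component $Z$ for the pattern in which vertices $1$ and $2$ are replaced by one vertex labeled $M$.

The component $M$ also contains a generic union $C_1' \cup C_2'$ with pattern $(t_1',t_2';n')$. Mark $q$ points on this union as follows. Insert bubbles at $r+2$ of its nodes, each carrying a point to be glued to $C_3$. Place the other $q-r-2$ points generally on $C_2'$. With all their special points marked, both $C_1'$ and $C_2'$ are free. By Lemma~\ref{glue}, a neighborhood $W \subset M^{(q)}$ of this map in its gluing locus dominates $(\pp^r)^q$. So by Lemma~\ref{spec}, $Z$ contains the union of a general member of $W$ with general curves $C_3,\dots,C_k$.

Cut up this union so that $C_1'$, $C_3$ and the bubbles form one piece. As before, that piece is a free BN-curve, and the other pieces $C_2',C_4,\dots,C_k$ are free. The resulting pattern $\tau'$ does not depend on $M$. It has $N+(n'-n)-(r+2)$ edges, and $\tau \goes \tau'$ by Lemma~\ref{recog}.
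\end{proof}

If Lemma~\ref{complete} does not apply, then either two vertices are joined by between $1$ and $r+2$ edges, or two nonadjacent vertices have a common neighbor. Then Lemma~\ref{merge} applies after renumbering. So we can always lower $k$, and each step lowers $N$. By \eqref{sums}, each edge lost increases $S$ by $r+1$.

\begin{proof}[Proof of Theorem~\ref{main} when $\rho \geq 0$]
We reach a two-vertex pattern with $S>0$, and Theorem~\ref{two}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} when $\rho<0$]
We may assume $k=3$. By \eqref{delta}, we have $\delta \geq (r+1)(r+2) \geq 8r-4$. Also $(r+1)^2 \geq 7r-5$. By Proposition~\ref{normal}, it therefore suffices to reach a two-vertex pattern while losing at least $r+1$ edges.

Number the vertices so that $n_{13} \leq n_{12} \leq n_{23}$. If $n_{13} \geq r+3$, use Lemma~\ref{complete}. Otherwise use Lemma~\ref{merge} with $c=\min(n_{12}+n_{13},\,r+2)$. This finishes the proof unless $c \leq r$.

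If $c \leq r$, we arrive at $(t,t_2;n_{23})$, where $t=t_1+t_3+(0,c-1)$. We have $\rho(t) \geq r(r+2-c)$. Since $\chi(t_1) \geq (r-1)(r+3)$ and $\chi(t_3) \geq (r-1)n_{23}$, we also have
\[s(t,n_{23}) \geq (r-1)(r+3)-(r-3)c.\]
Apply move D to $t$ a total of $r+1-c$ times. Throughout, the Brill--Noether number of this vertex stays at least $c-1 \geq 0$, and its slack stays at least
\[r^2-5-(r-5)c \geq \min(r^2-r,\ 5r-5) \geq 6.\]
So all these moves apply, and we have lost $r+1$ edges in total.
\end{proof}

\section{Proof of Theorem~\ref{moduli}}

Move G will reduce the theorem to the following case.

\begin{prop}\label{jac}
Suppose that $n \geq 2r+3$, that $1 \leq \rho_1,\rho_2 \leq r$, and that $s_1 \geq 1$. Then every component in $\mm(t_1,t_2;n)$ has the expected number of moduli.
\end{prop}
\begin{proof}
The hypotheses give $\rho<0$, and \eqref{slack} gives $g_i \geq 2$. Let $f \colon C_1 \cup_\Gamma C_2 \to \pp^r$ be a very general point of a dominant component. Each pointed curve $(C_i,\Gamma)$ is then very general. In particular, $J(C_i)$ is simple, and $p-q$ is not torsion in it for distinct $p,q \in \Gamma$. By Theorem~\ref{tan},
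\begin{equation}\label{h0}
H^0(f_i^*T(-\Gamma))=0 \quad \text{for } i=1,2.
\end{equation}

We first claim that \emph{every} $g^r_{d_i}$ on $C_i$ is free of base points along $\Gamma$, and maps $\Gamma$ to a configuration that is stable in the sense of geometric invariant theory. Suppose that $\nu$ points of $\Gamma$ impose only $a \leq r$ conditions on some $g^r_{d_i}$. The existence of a series on which the points impose at most $a$ conditions is a closed condition on the points, so it persists when they collide at a general point of $C_i$. The limit series has ramification weight at least $(r+1-a)(\nu-a)$ there. At a general point of a general curve, the weight is at most the Brill--Noether number \cite[Theorem 4.5]{eh}. Hence
\[(r+1-a)(\nu-a) \leq r.\]
For $a=0$ this gives $\nu=0$. For $1 \leq a \leq r$ it gives $\nu \leq 2a<na/(r+1)$, which is the criterion for stability \cite[Chapter 3]{git}. The claim follows.

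As in Lemma~\ref{base}, it suffices to show that the space of maps from the fixed nodal curve $C_1 \cup_\Gamma C_2$ has dimension $r(r+2)$ at $f$. Suppose not. Then $f$ moves in a nonconstant one-parameter family of such maps, in which the images of $r+2$ of the nodes are fixed. Both linear series vary in this family. Indeed, if one were constant, then so would be the corresponding map and the image of $\Gamma$, and the other map would be constant by \eqref{h0}.

Let $B$ be a smooth projective model of the parameter curve. The two families of linear series extend over $B$. They are given by line bundles $\mathcal{L}_i$ on $C_i \times B$ and vector bundles $\mathcal{V}_i$ of rank $r+1$ on $B$. By the claim, each $p \in \Gamma$ gives a surjection $\mathcal{V}_i \to \mathcal{L}_i|_{p \times B}$, and hence a section of $\pp\mathcal{V}_i$. Over an open subset of $B$, the two projective bundles are isomorphic compatibly with these sections. The group $\mathrm{PGL}_{r+1}$ acts properly on stable configurations \cite{git}, so this isomorphism extends over all of $B$. Consequently there is a line bundle $\mathcal{A}$ on $B$ with
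\[\mathcal{L}_1|_{p \times B} \simeq \mathcal{L}_2|_{p \times B} \otimes \mathcal{A} \quad \text{for all } p \in \Gamma.\]
The homomorphisms $j_i \colon J(C_i) \to J(B)$ induced by $\mathcal{L}_i$ thus satisfy $j_1(p-q)=j_2(p-q)$ for all $p,q \in \Gamma$.

Since $\rho_i \leq r$, the curve $C_i$ has no $g^{r+1}_{d_i}$. So the map $B \to \operatorname{Pic} C_i$ is nonconstant, and $j_i \neq 0$. As $J(C_i)$ is simple, $j_i$ has finite kernel. The images of $j_1$ and $j_2$ are simple abelian varieties with a common nontorsion point, so they coincide. We obtain an isogeny $\phi \colon J(C_2) \to J(C_1)$ and an integer $\ell \geq 1$ with
\[\phi(p-q)=\ell(p-q) \quad \text{for all } p,q \in \Gamma.\]

Given $(C_2,\Gamma)$, there are only countably many possibilities for $\ell$, for $\phi$, and for the principal polarization of its target. By Torelli's theorem, there are only countably many possibilities for $C_1$. The difference map $C_1 \times C_1 \to J(C_1)$ has finite fibers away from the diagonal, so the same is true of $(C_1,\Gamma)$. On the other hand, $f_1$ moves in a family of dimension $s_1 \geq 1$ with $f_2$ fixed, and by \eqref{h0} the pointed curve $(C_1,\Gamma)$ varies in that family. Our argument applies to its very general members, which gives a contradiction.
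\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{moduli}]
Put $n_0=\max(2r+3,14)$. By \eqref{slack}, only finitely many two-vertex patterns have $n<n_0$ and $S<8r-4$. We exclude their degrees and genera. By Theorem~\ref{two}(a) and (b), we may then assume that $\rho<0$ and that every pattern met below has $n \geq n_0$. The five exceptions of Theorem~\ref{lv} have $s(t,13) \leq -2$, so they do not interfere with moves B and G. By Lemma~\ref{base}, we are done if some $\rho_i$ is ever $0$.

If $\min(s_1,s_2) \geq 1$, apply move G as long as some $\rho_i>r$. Both slacks stay positive, and we end in the situation of Proposition~\ref{jac}.

Suppose instead that $s_1 \geq 4$. If $\rho_1>r$, then move G makes both slacks positive. If $1 \leq \rho_1 \leq r$, apply B to $t_1$, after which $\rho_1 \leq r$ and $s_2 \geq 4$. Then either $\rho_2 \leq r$ and Proposition~\ref{jac} applies with the indices exchanged, or move G applied to $t_2$ makes both slacks positive.
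\end{proof}

\end{document}
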